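\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Exact Branching Ratios and Isomerization Routes on a\\ Potential Energy Surface with an Index-2 Saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study isomerization on the symmetric four-well potential energy surface with an index-2 saddle, whose coupled dynamics has so far been explored numerically. For every coupling strength $0<\beta<2$ and every energy at or above that of the index-2 saddle, we obtain in closed form the fraction of the flux leaving a well that goes on to the opposite well. At the saddle energy it equals $2\beta/(2+\beta)$. Below that energy we prove that if one trajectory passes through a well and another is turned back, then every infinite sequence of neighboring wells is followed by some trajectory. We verify this in an explicit parameter region and show that, at weak coupling, the size of this region is optimal up to a logarithmic factor. The proofs rest on two functions that are monotone between the symmetry lines of the potential.
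\end{abstract}

\section{Introduction}

A molecule that must rearrange two bonds can do so one bond at a time or both at once. On the potential energy surface (PES), the first, \emph{sequential}, route crosses two index-1 saddles and an intermediate well. The second, \emph{concerted}, route passes over an index-2 saddle. Which routes are used, and by what share of the reactive flux, is decided by the dynamics in phase space.

The local geometry near an index-2 saddle was described in \cite{EW}, and \cite{CEW} used it to define concerted trajectories on a four-well model PES. Garc\'ia-Garrido, Agaoglou and Wiggins \cite{GAW} took up the global problem for this model. They asked whether a trajectory can travel from one well to the opposite one, and which initial conditions do so. For the coupled system they answered numerically, using Lagrangian descriptors at coupling $\beta=0.2$ and energies $\pm0.2$, and they attributed the sequential route to heteroclinic connections. Later computations on related models examined switching between the two mechanisms, trajectories that avoid the index-2 saddle at high energy, and delay times \cite{PNK1,PNK2}.

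Several general results bear on this problem. For a well between two bottlenecks, Miller \cite{Mi} gave a statistical approximation to the transmitted flux. Pollak, Child and Pechukas \cite{PCP} gave a rigorous lower bound in terms of fluxes through periodic orbit dividing surfaces. Exact values depend on overlaps of reactive islands \cite{ODMM}, which normally have to be computed numerically. The construction of itineraries from the spiraling of trajectories near unstable periodic orbits (UPOs) goes back to \cite{Co,Rod}; see also \cite{KLMR}. Chaos near integrable limits of square-symmetric Hamiltonians is treated in \cite{AGK}, and symbolic dynamics at energies sufficiently close to that of a saddle with homoclinic loops in \cite{TS}. Recently, transverse foliations, combined with area and spiraling arguments, have produced infinitely many homoclinic or heteroclinic orbits at energies slightly above index-1 saddles under convexity assumptions \cite{PKSS}, and in the restricted three-body problem \cite{LS}. Those theorems do not decide whether heteroclinic orbits occur, and they do not give the transmitted flux.

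In this paper we treat the coupled system of \cite{GAW} analytically, for all $0<\beta<2$. Our main result is that at every energy $E\ge0$, where $E=0$ is the energy of the index-2 saddle, the fraction of the flux leaving a well that continues to the opposite well is
\[
\cT=2-\frac{A(gE)}{g\,A(E)},\qquad g=\frac{2+\beta}{4},
\]
where $A$ is the elliptic integral \eqref{eq:AB}. Thus the lower bound of \cite{PCP} is attained throughout this range, including the parameters at which \cite{GAW} observed chaos. For $E<0$ we determine how successive visits to wells can be combined, give explicit initial conditions that connect opposite wells, and locate the coupling needed for such a connection up to a logarithm. To our knowledge these results are new.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:unc} solves the uncoupled case for reference. Section~\ref{sec:coup} contains the results for the coupled system, in order of increasing energy, and Section~\ref{sec:conc} gives our conclusions. Appendix~\ref{app:weak} proves the weak coupling estimates, and Appendix~\ref{app:flux} evaluates the flux integrals.

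\section{The Four-Well Hamiltonian Model}\label{sec:model}

We consider the Hamiltonian
\begin{equation}
H=\tfrac12(p_x^2+p_y^2)+V(x,y),\qquad V=x^4-x^2+y^4-y^2+\beta x^2y^2,\qquad 0\le\beta<2 .
\end{equation}
This is the case $\alpha=1$, $\delta=0$ of \cite{GAW}, the one for which the coupled dynamics is studied there. The PES has one minimum in each quadrant, four index-1 saddles on the axes at energy $-1/4$, and an index-2 saddle (the hilltop) at the origin. At $\beta=2$ it becomes rotationally symmetric and the wells disappear. We fix an energy $H=E>-1/4$ and write
\[
H_x=\tfrac12p_x^2+x^4-x^2,\qquad H_y=\tfrac12p_y^2+y^4-y^2 .
\]
The system is reversible and has the symmetries of the square. A trajectory tangent to an axis or a diagonal, or at rest on one, stays on it. All other trajectories cross these lines transversally.

As in \cite{GAW}, the \emph{wells} are the open quadrants. A \emph{visit} is a maximal stay of finite duration in a well. By symmetry it is enough to study trajectories that enter $Q=\{x>0,\ y>0\}$ through
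\[
D=\{H=E,\ y=0,\ x>0,\ p_y>0\}.
\]
Flux through $D$ is area in the $(x,p_x)$ plane, and we denote areas by $|\cdot|$. Almost every entering trajectory leaves again, since the flow preserves a finite volume.

A visit starting on $D$ is \emph{reflected} if it ends on $\{y=0,\ x>0\}$ and \emph{transmitted} if it ends on $\{x=0,\ y>0\}$. Let $\nu$ be the number of times it crosses the diagonal $x=y$. Then $\nu$ is even for reflected visits and odd for transmitted ones. A transmitted visit with $\nu=1$ is called \emph{direct}. The \emph{branching ratio} is
\[
\cT(\beta,E)=\frac{|\{z\in D:\ \text{the visit starting at $z$ is transmitted}\}|}{|D|}.
\]
By symmetry, $\cT$ is the fraction of the flux leaving the lower-left well that reaches the upper-right well without first coming back.

Let $(r,\theta)$ be polar coordinates and put $g=(2+\beta)/4$. On the diagonal $V=gr^4-r^2$, so a crossing of the diagonal is recorded by a point of
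\[
\Sigma=\{(r,p_r):\ r>0,\ \tfrac12p_r^2+gr^4-r^2<E\}.
\]
Both $D$ and $\Sigma$ are open topological discs. Their areas are
\begin{equation}\label{eq:AB}
|D|=A(E)=2\sqrt2\int_0^\infty (E+x^2-x^4)_+^{1/2}\,dx,\qquad |\Sigma|=B(E)=\frac{A(gE)}{g},
\end{equation}
where the second formula follows from the substitution $x=\sqrt g\,r$.

\section{Analysis of the Uncoupled System}\label{sec:unc}

For $\beta=0$ both $H_x$ and $H_y$ are conserved, and $H_y>0$ on $D$.

\begin{itemize}
\item \underline{\textbf{Energy level} $(-1/4<E\le0)$:} Here $H_x<0$ on $D$, so $x$ never vanishes and $\cT=0$.

\item \underline{\textbf{Energy level} $(E>0)$:} An oscillator of energy $h>0$ changes sign at time intervals $T(h)=A'(h)$, and $T$ is decreasing (Appendix~\ref{app:flux}). On the part of $D$ where $h=H_x>0$, the area element is $dh\,dt$, where $t\in(0,T(h))$ is the time left until $x$ vanishes. The visit is transmitted when $t<T(E-h)$. Hence
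\begin{equation}\label{eq:unc}
\cT(0,E)=\frac1{A(E)}\int_0^E\min\{T(h),T(E-h)\}\,dh=2-\frac{2A(E/2)}{A(E)} .
\end{equation}
\end{itemize}

This computation depends on integrability. We now turn to an argument that does not.

\section{Analysis of the Coupled System}\label{sec:coup}

From here on $0<\beta<2$.

\subsection{Phase Space Structures in a Well}

Consider the angular momentum $L=xp_y-yp_x$ and the energy difference $K=H_x-H_y$. Hamilton's equations give
\begin{equation}\label{eq:mono}
\dot\theta=\frac{L}{r^2},\qquad \dot L=2(2-\beta)\,xy\,(x^2-y^2),\qquad \dot K=2\beta\,xy\,L .
\end{equation}
Put $p_\perp=L/r$. Since $V=r^4-r^2-(2-\beta)x^2y^2$, on the energy surface we have
\begin{equation}\label{eq:K}
K=\bigl(E+(2-\beta)x^2y^2-p_\perp^2\bigr)\cos2\theta-p_rp_\perp\sin2\theta .
\end{equation}
Let $S=\{0<y<x\}$ be the half of $Q$ next to the $x$ axis, and let $E_-=\min(E,0)$. For $E<0$, let $\Gamma$ be the periodic orbit $\{y=p_y=0,\ x>0\}$, which bounds $D$.

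\begin{lemma}\label{lem:sector}
\textup{(a)} A trajectory with $0\le\theta<\pi/4$ and $L>0$ reaches the diagonal in finite time, with $\theta$ increasing.

\textup{(b)} Suppose a trajectory enters $S$ through the diagonal, with $r>0$, at $t=0$. Let $(0,t_*)$ be the maximal interval on which it stays in $S$ with $L<0$. On this interval $K$ decreases strictly to a limit $K_*$, and exactly one of the following occurs.
\begin{itemize}
\item \emph{Exit.} The trajectory crosses $\{y=0,\ x>0\}$ at time $t_*$, and $K_*<E$.
\item \emph{Return.} $L$ changes sign inside $S$ at time $t_*$, the trajectory goes back to the diagonal, and $K_*>E_-$.
\item \emph{Hilltop.} $E>0$, the trajectory passes through the origin at time $t_*$, and $K_*>0$.
\item \emph{Asymptotic.} $E\le0$, $t_*=\infty$, $L\to0$ and $K_*=E$. If $E<0$, the trajectory converges to $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:mono}, $L$ does not decrease before the diagonal is reached. Since $r$ is bounded, $\dot\theta$ has a positive lower bound. The origin is avoided because $L\ne0$.

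(b) By \eqref{eq:mono}, $\theta$ and $K$ decrease and $L$ increases on $(0,t_*)$. Suppose first that $t_*<\infty$. If $L(t_*)<0$, the trajectory is on $\{y=0,\ x>0\}$, where $K=E-p_y^2<E$. If $L(t_*)=0$ at a point of $S$, then $\dot L>0$ there, so (a) applies afterwards, and \eqref{eq:K} gives $K_*>E\cos2\theta\ge E_-$. If $L(t_*)=0$ on the axis, then $x=0$, since the crossing is transversal. This requires $E>0$, because for $E=0$ the origin is an equilibrium. The trajectory arrives from a direction $\psi\in(0,\pi/4)$, and $K_*=E\cos2\psi>0$.

If $t_*=\infty$, then $L\to0$ because $\theta$ is bounded. On the $\omega$-limit set we have $L=0$, and hence $\dot L=0$. As $\theta$ stays away from $\pi/4$, this forces $y=0$, and by invariance $p_y=0$. Therefore $K_*=E$. The limit set is an invariant set of the axial motion contained in $x\ge0$. There is no such set for $E>0$, and for $E<0$ the only one is $\Gamma$.
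\end{proof}

A point of $\Sigma$ represents eight states, on four half-diagonals and with either sign of $L$. These are related by symmetry and so have the same fate. Let $\cO\subset\Sigma$ be the set of exit points and $\cR$ the set of return points. Both are open, by transversality. Time reversal acts on $\Sigma$ as $\rho(r,p_r)=(r,-p_r)$, and we put $\cI=\rho\cO$. By Lemma~\ref{lem:sector}(a), the flow carries $D$ diffeomorphically onto $\cI$. It preserves flux, so
\begin{equation}\label{eq:areas}
|\cI|=|\cO|=A(E).
\end{equation}
Thus $\cI$ and $\cO$ are the reactive islands of first and last crossings, and the direct visits correspond to $\cI\cap\cO$.

By \eqref{eq:K}, a trajectory entering $S$ through the diagonal starts with $K=p_r|p_\perp|$. Every fate other than exit has $K_*\ge E_-$, and $K$ strictly decreases. This gives the inclusions on which the flux formulas rest:
\begin{equation}\label{eq:key}
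\{p_r|p_\perp|\le E_-\}\subset\cO,\qquad \{p_r|p_\perp|\ge -E_-\}\subset\cI .
\end{equation}

Finally, let $P:\cO\cup\cR\to\Sigma$ send a crossing to the next crossing of any diagonal. This map is smooth, injective and area-preserving, and $P(\cO)=\cI$.

\subsection{Dynamics Below the Index-2 Saddle}

In this subsection $-1/4<E<0$, so only sequential isomerization is possible.

\begin{lemma}\label{lem:tubes}
The orbit $\Gamma$ is hyperbolic. The asymptotic points of $\Sigma$ form an analytic simple closed curve $C^s$ whose interior is $\cO$, so that $C^u=\rho C^s$ bounds $\cI$. If a path $\gamma:[0,1]\to\Sigma$ meets $C^s$ exactly at $s=1$, then $P\gamma(s)$ accumulates at every point of $C^u$ as $s\to1$.
\end{lemma}

\begin{proof}
The transverse linearization along $\Gamma$ is $\dot\theta=L/x^2$, $\dot L=2(2-\beta)x^4\theta$. Both coefficients are positive, so the monodromy matrix has determinant $1$ and diagonal entries greater than $1$. Hence $\Gamma$ has multipliers $\lambda^{\pm1}$ with $\lambda>1$. The trajectories in the branch of its stable manifold over $S$ form a circle. By Lemma~\ref{lem:sector}(a), each meets the diagonal transversally in backward time, and this gives $C^s$.

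The disjoint open sets $\cO$ and $\cR$ cover $\Sigma\setminus C^s$, whose components are a disc and an annulus. Since $\cO$ is homeomorphic to $D$, it is the disc.

For the last claim take a local section at $\Gamma$, with Hartman--Grobman coordinates in which the return map is $(\xi,\eta)\mapsto(\lambda\xi,\eta/\lambda)$. The flow carries the end of $\gamma$ to a path $(\xi(s),\eta(s))\to(0,\eta_0)$ on which $\xi(s)$ is nonzero and of one sign. Fix a small $\xi_1$ of that sign. For large $n$ there are $s_n\to1$ with $\lambda^n\xi(s_n)=\xi_1$, and the $n$th returns of these points converge to $(\xi_1,0)$. So $P\gamma(s_n)$ converges to the first diagonal crossing of the trajectory through $(\xi_1,0)$. As $\xi_1$ varies we obtain a whole branch of the unstable manifold. By symmetry, either branch gives $C^u$.
\end{proof}

Let $\cN=\cN(\beta,E)$ be the set of crossing numbers $\nu$ of all visits. The next theorem shows that earlier visits place no restriction on later ones. It needs no transversality hypothesis.

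\begin{theorem}\label{thm:free}
Suppose that $\cN$ has at least two elements. Then:
\begin{itemize}
\item[\textup{(a)}] $\cN$ is closed under addition.
\item[\textup{(b)}] For each $\nu\in\cN$ there is a trajectory in $Q$ that crosses the diagonal $\nu$ times and is asymptotic in both time directions to UPOs of index-1 saddles. It is heteroclinic if $\nu$ is odd and homoclinic if $\nu$ is even.
\item[\textup{(c)}] Every infinite sequence $\nu_1,\nu_2,\dots$ in $\cN$ is the sequence of crossing numbers of the successive visits of some trajectory.
\end{itemize}
In particular, if there is one transmitted visit and one reflected visit, then every infinite sequence of wells in which consecutive wells are neighbors is followed by some trajectory.
\end{theorem}

\begin{proof}
Let $U_\nu$ be the set of $z\in\Sigma$ with $P^jz\in\cR$ for $0\le j<\nu-1$ and $P^{\nu-1}z\in\cO$. Define $Z_\nu$ in the same way with $P^{\nu-1}z\in C^s$. The sets $U_\nu$ are open and pairwise disjoint. As $\cO$ and $\cR$ are open, the boundary of $U_\nu$ in $\Sigma$ lies in $Z_1\cup\dots\cup Z_\nu$. We have $\cN=\{\nu:U_\nu\cap\cI\ne\emptyset\}$, and we put
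\[
\cM=\{\nu:U_\nu\cap C^u\ne\emptyset\}\subset\cN .
\]
Lemma~\ref{lem:tubes} and the openness of $U_m$ give the following fact.
\begin{quote}
$(*)$ If a path $\gamma$ has $\gamma(1)\in Z_k$ and $P^{k-1}\gamma(s)\in\cR$ for $s<1$ near $1$, then $\gamma$ meets $U_{k+m}$ for every $m\in\cM$.
\end{quote}

\emph{Step 1: $\cM$ is not empty.} The connected set $\cI$ meets two of the $U_\nu$. It therefore contains a boundary point of one of them, which lies in some $Z_k$. The corresponding trajectory enters the well, crosses the diagonal $k$ times and converges to a UPO. Its time reverse shows that $k\in\cM$.

\emph{Step 2: $\cM$ has at least two elements.} Let $k$ now be the least integer for which $\overline\cI$ meets $U_k\cup Z_k$. Then $\Omega=P^{k-1}\overline\cI$ is a well-defined closed Jordan domain that meets $\overline\cO$. It differs from $\overline\cO$, since otherwise $\cN=\{k\}$. The two domains have equal area, so neither contains the other. Consequently $\partial\Omega=P^{k-1}C^u$ meets $\overline\cO$ without being contained in it, and so it has an arc in $\cR$ that ends on $C^s$. Applying $(*)$ to the corresponding arc of $C^u$ gives $k+\cM\subset\cM$.

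\emph{Step 3: a path in $U_\nu$ can first leave $U_\nu$ only at a point of $Z_\nu$.} If it left at a point of $Z_k$ with $k<\nu$, then $(*)$ would give $\nu=k+m$ for every $m\in\cM$. This contradicts Step 2.

\emph{Step 4: proof of \textup{(a)} and \textup{(b)}.} Let $\nu\in\cN$. Applying Step 3 to a path in $\cI$ gives a point of $Z_\nu\cap\cI$. As in Step 1, $\nu\in\cM$, and so $\cM=\cN$. Since $P^{\nu-1}$ is a local diffeomorphism, this point is the end of a path in $\cI$ that satisfies the hypothesis of $(*)$ with $k=\nu$. This proves (a). Applying Step 3 to an arc of $C^u$ gives a point of $Z_\nu\cap C^u$, which proves (b).

\emph{Step 5: proof of \textup{(c)}.} Call $\gamma:[a,b)\to\cI$ a \emph{spiral} if it accumulates at every point of $C^u$ as $s\to b$. Spirals exist by Lemma~\ref{lem:tubes}. A spiral meets every $U_\nu$ with $\nu\in\cN$ at parameters arbitrarily close to $b$. By Step 3 there is therefore $[a_1,b_1]\subset[a,b)$ with $\gamma([a_1,b_1))\subset U_{\nu_1}$ and $\gamma(b_1)\in Z_{\nu_1}$. By Lemma~\ref{lem:tubes}, $P^{\nu_1}\gamma$ is a spiral on $[a_1,b_1)$. Repeating with $\nu_2,\nu_3,\dots$ gives intervals $[a_{j+1},b_{j+1}]\subset[a_j,b_j)$. They have a common point, whose trajectory realizes the sequence.

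For the last assertion, choose $\nu_j$ even when the prescribed sequence of wells turns back, and odd when it goes on.
\end{proof}

We next exhibit transmitted visits and bound their flux. Define
\[
e(\beta)=\frac{2\beta}{8+8\beta-\beta^3},
\]
which increases from $0$ to $1/4$ as $\beta$ goes from $0$ to $2$.

\begin{theorem}\label{thm:window}
Let $0<\beta<2$ and $-1/4<E<0$.
\begin{itemize}
\item[\textup{(a)}] The branching ratio satisfies
\[
2-\frac{B(E)}{A(E)}\ \le\ \cT\ \le\ 2-\frac{2B(2E)-B(E)}{A(E)} .
\]
\item[\textup{(b)}] A point of $\Sigma$ lies on a direct visit whenever
\begin{equation}\label{eq:direct}
\beta r^2p_\perp^2\ \ge\ 2(2-\beta)\bigl(|p_rp_\perp|+|E|\bigr).
\end{equation}
If $|E|\le e(\beta)$, this holds for the trajectory launched from the bottom of the well perpendicularly to the diagonal.
\item[\textup{(c)}] If $\beta\le1/2$ and $|E|\le e(\beta)$, then $\cN=\{1,2,3,\dots\}$, so all sequences of crossing numbers and of neighboring wells occur. For each $\beta\in(1/2,2)$ the same is true for all but finitely many $E\in[-e(\beta),0)$.
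\end{itemize}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:key}, $\cI\cup\cO$ contains $\{|p_rp_\perp|\ge|E|\}$, which has area $B(2E)$ (Appendix~\ref{app:flux}). Thus
\begin{equation}\label{eq:union}
B(2E)\le|\cI\cup\cO|\le B(E).
\end{equation}
The direct visits have flux $2A(E)-|\cI\cup\cO|$. This gives the lower bound, which is the bound of \cite{PCP} for this model. A visit with $\nu\ge3$ has its second crossing outside $\cI\cup\cO$, so such visits have flux at most $B(E)-|\cI\cup\cO|$. Adding the two fluxes gives the upper bound.

(b) We have $x^2-y^2<1$ on the energy surface. Indeed, $x^2\ge1+y^2$ implies $x^4-x^2\ge y^2$ and hence $V\ge0$. By \eqref{eq:mono},
\begin{equation}\label{eq:LK}
\beta\,\frac{d}{dt}L^2=2(2-\beta)(x^2-y^2)\,\dot K .
\end{equation}
If the point is not in $\cO$, then $L\to0$ as $t\to t_*$, and $K_*\ge E$. Integrating \eqref{eq:LK} then gives
\[
\beta L(0)^2<2(2-\beta)\bigl(K(0)-E\bigr),
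\]
which contradicts \eqref{eq:direct}. Condition \eqref{eq:direct} is invariant under $\rho$, so the point lies in $\cI$ as well.

At the bottom of the well $r^2=2/(2+\beta)$, and $p_r=0$ gives $p_\perp^2=2\bigl(E+1/(2+\beta)\bigr)$. With these values \eqref{eq:direct} rearranges to $|E|\le e(\beta)$.

(c) By (b), $1\in\cN$. If $\cI\ne\cO$, then $\cI\setminus\overline\cO$ has positive area, so $\cN$ has a second element and Theorem~\ref{thm:free}(a) gives the claim. By \eqref{eq:union}, $\cI\ne\cO$ whenever $B(2E)>A(E)$. Appendix~\ref{app:flux} verifies this for $\beta\le1/2$ and $|E|\le1/10$, and $e(1/2)<1/10$.

For any fixed $\beta<2$ the same inequality holds near $E=0$, because $B(0)=A(0)/g>A(0)$. The curves $C^u$ and $C^s$ depend analytically on $E$, being transversal sections of invariant manifolds of an analytic family of hyperbolic orbits. Let $E_0\in(-1/4,0)$ be an accumulation point of energies with $C^u=C^s$. Near $E_0$ write both curves as normal graphs over their common position at $E_0$. The identity theorem shows that they coincide for all $E$ near $E_0$. So the set of such accumulation points is open and closed in $(-1/4,0)$. It omits the energies near $0$, and is therefore empty. Since $e(\beta)<1/4$, only finitely many exceptional energies lie in $[-e(\beta),0)$.
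\end{proof}

Hence any positive coupling connects opposite wells in an energy window whose width is at least of order $\beta$. The next theorem, proved in Appendix~\ref{app:weak}, shows that this is the correct order, up to a logarithm. Put
\[
F(\tau)=\int_{-\infty}^{\infty}\sech^2 s\,\sech^2(s+\tau)\,ds=\frac{4(\tau\coth\tau-1)}{\sinh^2\tau},\qquad \kappa=\max_{\tau}|F'(\tau)|\approx0.68 .
\]

\begin{theorem}\label{thm:weak}
\textup{(a)} Given $\eta>0$, the following holds for all sufficiently small $\beta$. If $0<-E\le(\kappa-\eta)\beta$, then $\cN=\{1,2,3,\dots\}$. If $(\kappa+\eta)\beta\le -E<1/4$, there is no direct visit.

\textup{(b)} There are constants $c_0,\epsilon_0>0$ such that, if $-\epsilon_0<E<0$ and
\[
\beta\le\frac{c_0\,|E|}{\log^7(1/|E|)},
\]
then no visit is transmitted, and no trajectory enters more than two wells.
\end{theorem}

\subsection{Dynamics At and Above the Index-2 Saddle}

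For $E\ge0$ the two sets in \eqref{eq:key} cover $\Sigma$, and the branching problem can be solved exactly.

\begin{theorem}\label{thm:exact}
For all $0<\beta<2$ and $E\ge0$, every transmitted visit has $\nu=1$, every reflected visit has $\nu=2$, and
\begin{equation}\label{eq:exact}
\cT(\beta,E)=2-\frac{A(gE)}{g\,A(E)},\qquad\text{in particular}\qquad \cT(\beta,0)=\frac{2\beta}{2+\beta}.
\end{equation}
Every trajectory that crosses the diagonal perpendicularly, with $r>0$, is making a direct visit.

For $E>0$, the surface $D$ is the disjoint union of the open set of transmitted initial conditions, the open set of reflected ones, and a single curve. The curve consists of the initial conditions that leave $Q$ through the origin.
\end{theorem}

\begin{proof}
Here $E_-=0$, so \eqref{eq:key} reads $\{p_r\le0\}\subset\cO$ and $\{p_r\ge0\}\subset\cI$. Hence $\cI\cup\cO=\Sigma$ and $\{p_r=0\}\subset\cI\cap\cO$.

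Let $z\in\cI$ be the first crossing of a trajectory from $D$. If $z\in\cO$, the visit is direct. If $z\in\cR$, then $Pz\notin P(\cO)=\cI$. Therefore $Pz\in\cO$, and the visit is reflected with $\nu=2$. In the two remaining cases of Lemma~\ref{lem:sector} the trajectory is neither transmitted nor reflected. By \eqref{eq:areas}, the transmitted flux is exactly
\[
|\cI\cap\cO|=|\cI|+|\cO|-|\Sigma|=2A(E)-B(E),
\]
which is \eqref{eq:exact}.

For $E>0$ the only remaining case is the hilltop one. Every trajectory that leaves the origin in a direction $\psi\in(0,\pi/4)$ acquires $L>0$, so it reaches the diagonal by Lemma~\ref{lem:sector}(a). Reversing time shows that the hilltop points form one curve, parametrized by $\psi$. They are not in $\cO$, so they lie in $\cI$, and we pull the curve back to $D$.
\end{proof}

For $E>0$, then, the entire boundary between reaching the opposite well and being sent back consists of perfectly concerted trajectories, along which $x$ and $y$ change sign at the same instant.

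As $\beta\to0$, \eqref{eq:exact} reduces to the independently derived formula \eqref{eq:unc}. Both bounds of Theorem~\ref{thm:window}(a) tend to $2\beta/(2+\beta)$ as $E\to0^-$, so $\cT$ is continuous at the hilltop energy. For the coupling $\beta=0.2$ of \cite{GAW}, the formula gives $\cT=2/11$ at $E=0$ and $\cT\approx0.49$ at $E=0.2$. For comparison, the statistical model of \cite{Mi} with the same fluxes gives $1/(2-A/B)$, which is $20/29$ at $E=0$.

The formula counts both concerted passages and those that go around the hilltop, and we can bound the share of the former. A visit that enters the disc $r<a$ either starts on $\{y=0,\ x<a\}$ or crosses the quarter circle $r=a$ inwards. On these curves the speed is at most $\sqrt{2(E+a^2)}$, so the flux of such visits is at most $(2+\pi)a\sqrt{2(E+a^2)}$. Since $A(E)\ge2\sqrt2/3$, a fraction of at least
\[
\cT(\beta,E)-8a\sqrt{E+a^2}
\]
of the flux is transmitted while staying at distance at least $a$ from the hilltop. Just above $E=0$, a small neighborhood of the index-2 saddle therefore carries only a small part of the flux between opposite wells. This gives a quantitative form, for the present model, of the avoidance of the hilltop observed in \cite{PNK1}.

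Finally, the quartic form of the wells is not essential. Let $V=w(X)+w(Y)+\beta XY$, where $X=x^2$, $Y=y^2$, and $w$ is smooth with $w(0)=0$ and $w''>\beta>0$. Define $K$ with $w$ in place of the quartic. Then $\dot K=2\beta xyL$ still holds, and
\[
\dot L=2xy\bigl[w'(X)-w'(Y)-\beta(X-Y)\bigr],\qquad
K\big|_{L=0}=E\cos2\theta+\frac{XY}{r^2}\Bigl[\frac{2w(X)}X-\frac{2w(Y)}Y-\beta(X-Y)\Bigr].
\]
Both brackets are positive in $S$, the second because $(w(X)/X)'=\int_0^1s\,w''(sX)\,ds>\beta/2$. For $E>0$ the axial motion crosses the origin, by convexity of $w$. The proofs of Lemma~\ref{lem:sector} and Theorem~\ref{thm:exact} then apply unchanged, and $\cT=2-|\Sigma|/|D|$ for all $E>0$.

\section{Conclusions}\label{sec:conc}

We have answered by proof the question of how trajectories of the coupled four-well model reach the opposite well. At and above the energy of the index-2 saddle, the branching ratio is given by \eqref{eq:exact} for every coupling. Above that energy a single curve of concerted trajectories separates the two outcomes. Below it, one transmitted and one reflected visit force heteroclinic connections and all sequential routes, and this occurs in an explicit region of parameters.

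Some questions remain. The arguments use the symmetry of the square and do not cover asymmetric wells. Theorem~\ref{thm:weak} leaves a logarithmic gap for transmitted visits that are not direct. The point $(\beta,E)=(0.2,-0.2)$ lies outside the window of Theorem~\ref{thm:window}. Theorem~\ref{thm:free} applies there if both kinds of visit exist, and for this the evidence is the trajectories computed in \cite{GAW}.

\begin{thebibliography}{99}
\bibitem{EW} G. S. Ezra, S. Wiggins, Phase space geometry and reaction dynamics near index two saddles, \emph{J. Phys. A} 42 (2009) 205101.
\bibitem{CEW} P. Collins, G. S. Ezra, S. Wiggins, Index $k$ saddles and dividing surfaces in phase space, with applications to isomerization dynamics, \emph{J. Chem. Phys.} 134 (2011) 244105.
\bibitem{GAW} V. J. Garc\'ia-Garrido, M. Agaoglou, S. Wiggins, Exploring isomerization dynamics on a potential energy surface with an index-2 saddle using Lagrangian descriptors, arXiv:2001.11049.
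\bibitem{PNK1} P. Pandey, S. Naik, S. Keshavamurthy, Classical and quantum dynamical manifestations of index-2 saddles: concerted versus sequential reaction mechanisms, arXiv:2009.07716.
\bibitem{PNK2} P. Pandey, S. Naik, S. Keshavamurthy, Influence of low frequency modes on dynamical concertedness in double proton transfer dynamics, arXiv:2108.02398.
\bibitem{Mi} W. H. Miller, Unified statistical model for ``complex'' and ``direct'' reaction mechanisms, \emph{J. Chem. Phys.} 65 (1976) 2216.
\bibitem{PCP} E. Pollak, M. S. Child, P. Pechukas, Classical transition state theory: a lower bound to the reaction probability, \emph{J. Chem. Phys.} 72 (1980) 1669.
\bibitem{ODMM} A. M. Ozorio de Almeida, N. De Leon, M. A. Mehta, C. C. Marston, Geometry and dynamics of stable and unstable cylinders in Hamiltonian systems, \emph{Physica D} 46 (1990) 265.
\bibitem{Co} C. C. Conley, Low energy transit orbits in the restricted three-body problem, \emph{SIAM J. Appl. Math.} 16 (1968) 732.
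\bibitem{Rod} D. L. Rod, Pathology of invariant sets in the monkey saddle, \emph{J. Differential Equations} 14 (1973) 129.
\bibitem{KLMR} W. S. Koon, M. W. Lo, J. E. Marsden, S. D. Ross, Heteroclinic connections between periodic orbits and resonance transitions in celestial mechanics, \emph{Chaos} 10 (2000) 427.
\bibitem{AGK} D. Armbruster, J. Guckenheimer, S. Kim, Chaotic dynamics in systems with square symmetry, \emph{Phys. Lett. A} 140 (1989) 416.
\bibitem{TS} D. V. Turaev, L. P. Shilnikov, On Hamiltonian systems with homoclinic curves of a saddle, \emph{Soviet Math. Dokl.} 39 (1989) 165.
\bibitem{PKSS} N. V. de Paulo, S. Kim, P. A. S. Salom\~ao, A. Schneider, Transverse foliations for two-degree-of-freedom mechanical systems, arXiv:2409.00445.
\bibitem{LS} L. Liu, P. A. S. Salom\~ao, The dynamics through the first two Lagrange necks in the small-mass restricted three-body problem, arXiv:2611.09034.
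\bibitem{Mo} J. Moser, On invariant curves of area-preserving mappings of an annulus, \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962) 1.
\bibitem{He} M. R. Herman, Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, \emph{Ast\'erisque} 103--104 (1983) and 144 (1986).
\bibitem{Or} R. Ortega, Invariant curves of mappings with averaged small twist, \emph{Adv. Nonlinear Stud.} 1 (2001) 14.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sections 19.12 and 22.11.
\end{thebibliography}

\appendix

\section{The Weak Coupling Limit}\label{app:weak}

\begin{proof}[Proof of Theorem~\ref{thm:weak}(a)]
If $z\in\cI\cap\cO$, the connected set $\cO$ contains both $z$ and $\rho z$, so it meets $\{p_r=0\}$. Conversely, a point of $\cO$ with $p_r=0$ lies in $\cI$. It is therefore enough to study perpendicular launches $(r_0,0)\in\Sigma$.

For these $K(0)=0$ and $K_*=-\beta G$, where, with $c=\cos2\theta$ increasing along the trajectory,
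\[
G(r_0;\beta,E)=\int_0^{t_*}2xy|L|\,dt=\frac12\int r^4\,dc .
\]
By Lemma~\ref{lem:sector}, exit is equivalent to $K_*<E$. So a direct visit exists if and only if $\beta\sup_{r_0}G>|E|$. Since $V\ge gr^4-r^2$, we have $r^2<2$ and $G\le2$. Only $|E|<2\beta$ needs attention, and we show that $\sup_{r_0}G\to\kappa$ as $(\beta,E)\to(0,0)$.

We first bound the part of $G$ accumulated after a time $t_1<t_*$, for $\beta\le1$. Let $d>0$. By \eqref{eq:LK}, the times with $x^2-y^2\ge d$ contribute at most $L(t_1)^2/(2d)$. The times with $x^2-y^2=r^2c<d$ contribute at most
\[
\frac12\int_0^\infty\min(4,d^2/c^2)\,dc=2d .
\]
Taking $d=|L(t_1)|/2$, we find that this tail is at most $2|L(t_1)|$.

Now let $(\beta,E,r_0)\to(0,0,\bar r)$. If $\bar r$ is $0$ or $\sqrt2$, then $L(0)\to0$ and so $G\to0$. Otherwise $\bar r=\sqrt2\sech a$ for some $a>0$, and the trajectory converges on bounded time intervals to
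\[
x=\sech(\sqrt2\,t-a),\qquad y=\sech(\sqrt2\,t+a).
\]
For $t>0$ this solution stays in $S$ with $L<0$, and $L\to0$. The tail bound and the symmetry $x(t)=y(-t)$ give
\[
G\to\int_0^\infty\Bigl(y^2\frac{d(x^2)}{dt}-x^2\frac{d(y^2)}{dt}\Bigr)dt=\int_{-\infty}^\infty y^2\,\frac{d(x^2)}{dt}\,dt=-F'(2a).
\]
This is the usual Melnikov integral. Every $a>0$ occurs, so compactness of $[0,\sqrt2]$ gives $\sup G\to\kappa$. When a direct visit exists and $\beta$ is small, $\cN=\{1,2,3,\dots\}$ follows as in Theorem~\ref{thm:window}(c).
\end{proof}

For part (b) we use the small twist theorem \cite{Mo,He} in the following form; see also \cite{Or}. \emph{There is $\delta_0>0$ with this property. Let $0<\gamma\le1$, and let
\[
\varphi_1=\varphi+\gamma\,(\zeta+f_1(\varphi,\zeta)),\qquad \zeta_1=\zeta+\gamma f_2(\varphi,\zeta)
\]
be a smooth embedding of $(\mathbb R/\mathbb Z)\times[-\frac12,\frac12]$ in the cylinder, under which every essential simple closed curve meets its image. If $\|f_1\|_{C^5}+\|f_2\|_{C^5}<\delta_0$, the map has an essential invariant curve.}

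\begin{proof}[Proof of Theorem~\ref{thm:weak}(b)]
Put $\epsilon=|E|$, $\Lambda=\log(1/\epsilon)$ and $\mu=\beta/\epsilon$, so that $\mu\Lambda^7\le c_0$. Write $H_x=-\epsilon u$ and $H_y=-\epsilon v$. A transmitted visit starts with $u>1$ and ends with $u<0$. It must therefore cross the shell
\[
\{H=E,\ x>0,\ y>0,\ 1/3\le u\le2/3\}
\]
from one boundary to the other. We construct an invariant torus that prevents this. In the shell, $v=1-u+\mu x^2y^2\in[1/4,3/4]$.

Let $\mathbf K,\mathbf K'$ be the complete elliptic integrals of the first kind with moduli $k,k'$. The positive uncoupled solution of energy $-\epsilon u$ is $a\,\mathrm{dn}(\sqrt2\,at,k)$, where $2a^2=1+\sqrt{1-4\epsilon u}$ and $k'^2=\epsilon u/a^4$. Its period is $T(u)=\sqrt2\,\mathbf K/a$. In terms of the angle $\varphi=t/T$ it equals \cite{DLMF}
\[
\xi(u,\varphi)=\frac{\pi a}{2\mathbf K}\sum_{n\in\mathbb Z}\frac{e^{2\pi in\varphi}}{\cosh(n\pi\mathbf K'/\mathbf K)} .
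\]
As $\epsilon\to0$, the convergent expansions at $k'=0$ give
\[
a=1+o(1),\qquad \mathbf K'=\frac\pi2+o(1),\qquad 2\mathbf K=\Lambda+\log\frac{16}u+o(1),\qquad \sqrt2\,T=\Lambda+\log\frac{16}u+o(1).
\]
These hold with any fixed number of $u$-derivatives on $[1/4,3/4]$. Differentiating the series term by term yields $\partial_u^i\partial_\varphi^j\xi=O(\Lambda^j)$.

Set $x=\xi(u,\varphi)$, $y=\xi(v,\psi)$ and $W=x^2y^2$. The action conjugate to $\varphi$ has differential $-\epsilon T(u)\,du$, and similarly for $\psi$. Hamilton's equations become
\[
\dot u=\frac{\mu W_\varphi}{T(u)},\qquad \dot\varphi=\frac{1-\mu W_u}{T(u)},\qquad \dot\psi=\frac{1-\mu W_v}{T(v)} .
\]
The energy relation $u+v=1+\mu W$ determines $v=1-u+O(\mu\Lambda^5)$ in $C^5$. So $(u,\varphi,\psi)$ are coordinates on the shell, and we may use $\psi$ as time:
\[
\frac{du}{d\psi}=O(\mu\Lambda^6),\qquad \frac{d\varphi}{d\psi}=\frac{T(1-u)}{T(u)}+O(\mu\Lambda^6)\qquad\text{in }C^5 .
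\]
With $\zeta=\log\frac u{1-u}$ we have $T(1-u)/T(u)=1+\Lambda^{-1}(\zeta+o(1))$ in $C^6$. Gronwall's inequality, applied to the equations and their variational equations on $0\le\psi\le1$, gives the return map to $\psi=0$ for $|\zeta|\le1/2$:
\[
\varphi_1=\varphi+\Lambda^{-1}\bigl(\zeta+o(1)+O(\mu\Lambda^7)\bigr)\pmod 1,\qquad \zeta_1=\zeta+\Lambda^{-1}O(\mu\Lambda^7)\qquad\text{in }C^5 .
\]
As a return map of a Hamiltonian flow it is exact symplectic, so it has the intersection property. For small $c_0$ and $\epsilon_0$, the small twist theorem with $\gamma=1/\Lambda$ provides an essential invariant curve. The trajectories through this curve form an invariant torus that separates the two boundaries of the shell. Hence no visit is transmitted. A trajectory that entered three wells would contain a transmitted visit, so there is none.
\end{proof}

\section{Flux Integrals of the Hamiltonian Model}\label{app:flux}

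\begin{itemize}
\item \underline{Positive energy.} Let $\sigma=\sqrt{1+4E}$, $a^2=(\sigma+1)/2$ and $b^2=(\sigma-1)/2$, so that $E+x^2-x^4=(a^2-x^2)(x^2+b^2)$. The substitution $x=a\cos s$ gives
\[
A(E)=\frac{2\sqrt{2\sigma}}3\Bigl[\mathbf E(k)+\frac{\sigma-1}2\,\mathbf K(k)\Bigr],\quad k^2=\frac{\sigma+1}{2\sigma},\qquad
A'(E)=\sqrt2\int_0^{\pi/2}\frac{ds}{\sqrt{a^2\cos^2s+b^2}},
\]
where $\mathbf E$ is the complete elliptic integral of the second kind. Since $a$ and $b$ increase with $E$, the function $A'$ is decreasing. Direct integration gives $A(0)=2\sqrt2/3$.

\item \underline{Negative energy.} Let $m^2=E+1/4$. The substitution $x^2=\frac12+m\sin s$ gives
\[
\frac{A(E)}{m^2}=\sqrt2\int_{-\pi/2}^{\pi/2}\frac{\cos^2s\,ds}{\sqrt{1/2+m\sin s}} .
\]
The right side is even and convex in $m$. It therefore increases from $\pi$ at $m=0$ to $8\sqrt2/3$ at $m=1/2$. For $\beta\le1/2$ and $|E|\le1/10$ it follows that
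\[
B(2E)\ge\pi\Bigl(\frac1{2+\beta}-2|E|\Bigr)\ge\pi\Bigl(\frac25-2|E|\Bigr)>\frac{8\sqrt2}3\Bigl(\frac14-|E|\Bigr)\ge A(E).
\]
The strict inequality is linear in $|E|$ and holds at $|E|=0$ and at $|E|=1/10$.

\item \underline{The set $\{|p_rp_\perp|\ge|E|\}$ for $E<0$.} Fix $r$ and put $q=2(E+r^2-gr^4)=p_r^2+p_\perp^2$. The condition $p_r^2(q-p_r^2)\ge E^2$ has solutions only if $q\ge2|E|$. In that case it reads $p_-\le|p_r|\le p_+$, where $p_+^2+p_-^2=q$ and $p_+p_-=|E|$. The total length of these two intervals is
\[
2(p_+-p_-)=2\sqrt{q-2|E|}=2\sqrt{2(2E+r^2-gr^4)} .
\]
Integrating over $r$ gives the area $B(2E)$.
\end{itemize}

\end{document}
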